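\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{$C^1$-stable Intersections of Average Conformal Cantor Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moreira proved that two regular Cantor sets on the line can always be made disjoint by a $C^1$-small perturbation, and Asaoka found non-conformal counterexamples in every higher dimension. This paper treats conformal, and more generally average conformal, Cantor sets of class $C^{1+\alpha}$, with no restriction on their Hausdorff dimension. Two such sets in $\R^2$ or $\R^3$ never have a $C^1$-stable intersection. Furthermore, for $d\ne4$, an average conformal Cantor set in $\R^d$ has a $C^1$-stable intersection with some regular Cantor set if and only if it is wildly embedded.
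\end{abstract}

\maketitle

\section{Introduction}

Intersections of dynamically defined Cantor sets which survive perturbation are a basic source of robust non-hyperbolic behavior. On the line they are well understood. Newhouse \cite{Ne} obtained $C^2$-stable intersections from thickness. Moreira and Yoccoz \cite{MY} showed that a typical pair whose dimensions add up to more than one has stably intersecting translates. The $C^1$ topology is different: answering a question of Bonatti, Moreira \cite{Mo} proved that no pair of regular Cantor sets on the line has a $C^1$-stable intersection.

In higher dimension Moreira's theorem is false. For each $d\ge2$, Asaoka \cite{As} constructed pairs in $\R^d$ with $C^1$-stable intersection. Both sets in his pairs are blenders in the spirit of \cite{BD}, so their defining maps have a dominated splitting. Nassiri and Zareh Bidaki \cite{NZ} ask whether an intersection can always be removed when the integer parts of the two dimensions add up to less than $d$. They announce an extension of Moreira's theorem to examples in which one set has dimension less than one.

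This leaves the question of what happens to sets of large dimension without domination, and first of all to conformal sets. In this paper we answer it for average conformal sets, which have a single Lyapunov exponent for each ergodic measure. The answer depends on the way in which the set is embedded, and not on its dimension.

\subsection{Notions and Set-up}
For an invertible matrix $B$ put $m(B)=\|B^{-1}\|^{-1}$ and $\ecc(B)=\|B\|/m(B)$. We write $N_r(X)$ for the $r$-neighborhood of a set $X$. A \emph{regular Cantor set} is a Cantor set $K\subset\R^d$, together with a $C^1$ map $g$ defined near $K$, such that
\begin{enumerate}
\item $g(K)=K$ and $m(D_xg)>1$ for $x\in K$;
\item $U\cap g^{-1}(K)=K$ for some compact neighborhood $U$ of $K$;
\item $g|_K$ is conjugate to a mixing one-sided subshift of finite type.
\end{enumerate}
The sets defined by Markov pieces in \cite{AM,Mo,NZ} are of this kind. The regularity class of $K$ is that of $g$.

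After shrinking $U$, the set $K$ consists of the points whose orbit stays in $U$, and there are constants $1<\mu<L$ and $\delta_0>0$ as follows. We have $N_{\delta_0}(K)\subset U$. For $x\in U$, the map $g$ multiplies distances in $B(x,\delta_0)$ by factors in $[\mu,L]$, and it has an inverse branch $f_x:B(gx,\delta_0)\to B(x,\delta_0)$ with $f_x(gx)=x$.

If $\tilde g$ is $C^1$-close to $g$ on $U$, the points whose $\tilde g$-orbit stays in $U$ form a regular Cantor set $\tilde K$, the \emph{continuation} of $K$. We may assume that the same constants serve for $\tilde g$. There is a conjugacy $K\to\tilde K$ at distance $O(\|\tilde g-g\|_\infty)$ from the identity. Two regular Cantor sets $(K,g)$ and $(K',g')$ have a \emph{$C^1$-stable intersection} if $\tilde K\cap\tilde K'\neq\emptyset$ for all $\tilde g,\tilde g'$ sufficiently $C^1$-close to $g,g'$.

We call $K$ \emph{conformal} if $\ecc(D_xg)=1$ on $K$. Following \cite{BCH}, we call it \emph{average conformal} if every ergodic measure of $g|_K$ has only one Lyapunov exponent. A Cantor set is \emph{tame} if a homeomorphism of $\R^d$ takes it into a line, and \emph{wild} otherwise. It is \emph{smoothly tame} if it can be covered by the interiors of finitely many disjoint smoothly embedded closed balls of arbitrarily small diameter. Every Cantor set in $\R$ or $\R^2$ is smoothly tame.

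\subsection{Stable Intersections of Conformal Cantor Sets}
Planar conformal Cantor sets arise from horseshoes of automorphisms of $\mathbb C^2$ \cite{AM}. Buzzard \cite{Bu} constructed stably intersecting pairs in his proof of the complex Newhouse phenomenon. Ara\'ujo, Moreira and Zamudio \cite{AM,AMZ} extended the Moreira--Yoccoz theory to such sets. Nassiri and Zareh Bidaki \cite{NZ} gave a criterion, and nearly conformal examples, in every dimension. In all these works the perturbations are small in a topology finer than $C^1$.

\subsection{Statement of Main Results}\label{statement}
The first theorem extends Moreira's theorem. In particular, none of the planar conformal intersections just mentioned is $C^1$-stable.

\begin{maintheorem}\label{A}
Let $K\subset\R^d$ be an average conformal regular Cantor set of class $C^{1+\alpha}$, $\alpha>0$, and let $K'\subset\R^d$ be a regular Cantor set. Assume one of the following:
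\begin{enumerate}
\item[(i)] $K$ is smoothly tame, which is automatic if $d\le2$;
\item[(ii)] $d=3$, and $K'$ is also average conformal of class $C^{1+\alpha}$.
\end{enumerate}
Then arbitrarily $C^1$-small perturbations of $g$ and $g'$ have disjoint continuations. If both sets are conformal of class $C^{1+\alpha}$, the continuations can be chosen conformal.
\end{maintheorem}

For average conformal pairs in dimension at most three, this answers the question of \cite{NZ} without using its hypothesis on dimensions. The second theorem shows that a topological assumption is needed in (i).

\begin{maintheorem}\label{B}
Let $d\ge3$ and let $K\subset\R^d$ be a regular Cantor set, not necessarily average conformal. If $V\setminus K$ is not simply connected for some open ball $V$, then $K$ has a $C^1$-stable intersection with some regular Cantor set of class $C^\infty$.
\end{maintheorem}

\begin{maincorollary}\label{C}
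Let $d\neq4$. An average conformal regular Cantor set of class $C^{1+\alpha}$ in $\R^d$ has a $C^1$-stable intersection with some regular Cantor set if and only if it is wild.
\end{maincorollary}

For example, a self-similar Antoine necklace in $\R^3$ (see \cite{FW}) has a $C^1$-stable intersection with some regular Cantor set, but with no average conformal one of class $C^{1+\alpha}$. The cases left open are listed in Remark \ref{open}.

As in \cite{Mo}, the proof of Theorem \ref{A} spreads one large deformation over many disjoint iterates. We use deformations which are translations near each point of $K$, and we undo them gradually along all forward and backward branches. The perturbation is then a smooth conjugacy which leaves the fine geometry of $K$ unchanged, so it can be repeated without any accumulation of errors. The proof of Theorem \ref{B} follows an essential loop around $K$ through the successive layers of a blender.

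Section \ref{prelim} collects facts on embeddings, on the geometry of regular Cantor sets and on their derivative cocycles. Section \ref{proofs} contains the proofs of the results above.

\section{Definitions and Preliminaries}\label{prelim}
Throughout, $C$ denotes positive constants which may change from line to line.

\subsection{Tame and Wild Cantor Sets}
We use three classical results.

\begin{theorem}\label{top}
Let $K\subset\R^d$ be a Cantor set.
\begin{enumerate}
\item If $d\ne4$ and $K$ is tame, then $K$ is smoothly tame.
\item If $d\neq4$ and $K$ is wild, then $d\ge3$ and $V\setminus K$ is not simply connected for some open ball $V$.
\item If $d=3$, then $K$ is covered by the interiors of finitely many disjoint smooth handlebodies of arbitrarily small diameter.
\end{enumerate}
\end{theorem}

For (1), a tame set is covered by finitely many small disjoint open sets homeomorphic to $\R^d$. These are diffeomorphic to $\R^d$ when $d\neq 4$ \cite{Moi,St}, so each is an increasing union of smooth balls. For (2), Cantor sets are tame when $d\le2$ \cite{Moi}. When $d=3$ or $d\ge5$, a Cantor set with uniformly locally simply connected complement is tame, by Bing \cite{Bi} and McMillan \cite{McM}. For (3), see Armentrout \cite{Ar}.

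\subsection{Average Conformal Cantor Sets}
If $K$ is average conformal, then by \cite[Theorem 4.2]{BCH}
\begin{equation}\label{subexp}
\lim_{n\to\infty}\frac1n\log\ecc(D_xg^n)=0\quad\text{uniformly in }x\in K.
\end{equation}
Put $J_n(x)=|\det D_xg^n|^{1/d}$, $A(x)=D_xg/J_1(x)$ and $A^n(x)=D_xg^n/J_n(x)$. Then $\|A^n(x)^{\pm1}\|\le C_\eta e^{\eta n}$ for every $\eta>0$.

Given $d=d_1+\dots+d_k$, let $\mathcal G$ be the group of block upper triangular matrices whose diagonal blocks are orthogonal of sizes $d_1,\dots,d_k$. The next lemma is due to Kalinin and Sadovskaya \cite[Theorem 3.9]{KS} for cocycles over Anosov diffeomorphisms. We give a proof for our base.

\begin{lemma}\label{flag}
If $K$ is average conformal of class $C^{1+\alpha}$, there are such a group $\mathcal G$ and a H\"older map $T:K\to GL(d,\R)$ with $T(gx)A(x)T(x)^{-1}\in\mathcal G$ for all $x\in K$.
\end{lemma}

\begin{proof}
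Identify $K$ with the subshift, and put $\lambda=\mu^{-\alpha}$. If $x,y$ have the same first $j$ symbols, then $A(x)-A(y)=O(\lambda^j)$. Fix a periodic point $p=\pi\pi\cdots$, where the word $\pi$ has length $q$ and first symbol $o$. Let $P=A^q(p)$. For $x$ in the cylinder $[o]$ define
\[
H(x)=\lim_{n\to\infty}A^{qn}(\pi^nx)P^{-n}.
\]
Consecutive terms differ by $O(e^{\eta n}\lambda^{qn})$ for every $\eta>0$, so the limit exists. The same estimate for $A^{qn}(\pi^ny)A^{qn}(\pi^nx)^{-1}$ gives $H(y)H(x)^{-1}=I+O(\lambda^j)$ when $x,y$ have the same first $j$ symbols. Also $|\det H|=1$ and $A^q(\pi x)H(\pi x)=H(x)P$.

When $x,g^nx\in[o]$, put $\hat A^n(x)=H(g^nx)^{-1}A^n(x)H(x)$. Thus $\hat A^q(\pi x)=P$ for every $x\in[o]$. Call a word $w$ a \emph{loop} if it starts with $o$ and $wo$ is admissible, and put $\psi_w=\hat A^{|w|}(wp)$.

Let $w_1,\dots,w_r$ be loops, and consider the periodic point with repeating word $w_1\pi^n\cdots w_r\pi^n$. The eigenvalues of its return matrix have modulus one. So do those of $P$, and hence $\|P^n\|$ grows at most polynomially. The return matrix of $\hat A$ is therefore $P^n\psi_{w_r}\cdots P^n\psi_{w_1}+o(1)$. It follows that
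\[
\limsup_{n\to\infty}|t(n)|\le d,\qquad\text{where } t(n)=\tr(P^n\psi_{w_r}\cdots P^n\psi_{w_1}).
\]
For all $n\ge0$ we have $t(n)=\sum_jp_j(n)\zeta_j^n$, with polynomials $p_j$ and distinct numbers $\zeta_j$ of modulus one. As $t$ is bounded, each $p_j$ is constant. Thus $t(n)\to t(0)$ along some sequence $n\to\infty$, and $|t(0)|\le d$.

So the semigroup $\mathcal S$ generated by the $\psi_w$ has bounded traces, and its elements have determinant $\pm1$. Considering powers, we see that all their eigenvalues have modulus one. Take a composition series of $\R^d$ under $\mathcal S$. On each irreducible factor the traces are bounded, and the trace form of the algebra spanned by $\mathcal S$ is non-degenerate. Hence $\mathcal S$ is bounded on that factor, and its closure there is a compact group. Thus $\mathcal S\subset\mathcal G'$, where $\mathcal G'$ is conjugate to a group $\mathcal G$ as above.

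For loops $w,w'$ we have $\hat A^{|w|}(ww'p)=\psi_{w'}^{-1}\psi_{ww'}$. By continuity, every $\hat A^n(x)$ lies in $\mathcal G'$. For each symbol $e$ fix a word $u_e$ starting with $o$ such that $u_ee$ is admissible. For $x\in[e]$ put $T(x)^{-1}=A^{|u|}(ux)H(ux)$, where $u=u_e$. Suppose that $gx\in[e']$, $u'=u_{e'}$, and $g^nx\in[o]$ for some $n\ge1$. Then
\[
T(gx)A(x)T(x)^{-1}=\hat A^{|u'|+n-1}(u'gx)^{-1}\hat A^{|u|+n}(ux)\in\mathcal G'.
\]
Such points $x$ are dense. It remains to multiply $T$ by a constant matrix.
\end{proof}

\begin{definition}
A regular Cantor set is \emph{quasi-similar} if $g$ is locally affine near $K$ and there is $e_0$ with $\ecc(D_xg^n)\le e_0$ for all $x\in K$ and $n\ge1$.
\end{definition}

\subsection{Chains and Pull-backs}\label{chains}
Two points of a compact set belong to the same \emph{$\rho$-class} if they are joined by a finite chain in the set with steps of length at most $\rho$. For each class $X$ we fix a point $x_X\in X$ and a smooth function $\chi_X:\R^d\to[0,1]$. We take $\chi_X$ equal to $1$ on $N_{\rho/4}(X)$ and supported in $N_{\rho/3}(X)$, with $\|D\chi_X\|\le C/\rho$. These supports are disjoint.

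In part (2) below we pass to a nearly conformal iterate to get estimates with exponent close to one, as is done for hyperbolic sets in \cite{WWCZ}.

\begin{lemma}\label{class}
Let $K$ be a regular Cantor set. The following hold for small $\rho$ and $\tau$.
\begin{enumerate}
\item There are $C,\beta>0$ such that, for all $\tilde g$ near $g$, every connected set within distance $\tau$ of $\tilde K$ has diameter at most $C\tau^\beta$.
\item If $K$ is average conformal and $\theta>0$ is given, the $\rho$-classes of $K$ have diameter at most $\rho^{1-\theta}$.
\item If $K$ is quasi-similar, the $\rho$-classes of $K$ have diameter at most $C\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $\delta$. Choose $\delta'>0$ such that the $\delta'$-classes of $K$, and of all nearby continuations, have diameter less than $\delta$. Let $X$ be a $\rho$-class and $x\in X$. Suppose that
\[
m_n|y-z|\le|g^ny-g^nz|\le M_n|y-z|
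\]
whenever the orbits of $y,z$ are $\delta$-close to that of $x$ before time $n$, where $M_n\to\infty$ and $M_{n+1}\le CM_n$. Let $n$ be maximal with $M_j\rho\le\delta'$ for all $j\le n$. By induction, $g^jX$ lies in a $\delta'$-class for $j\le n$. Hence
\[
\diam X\le\delta/m_n\le C\rho M_n/m_n .
\]

For (1), apply this to $\tilde g$ with $m_n=\mu^n$ and $M_n=L^n$. It gives $\diam X\le C\rho^\beta$ with $\beta=\log\mu/\log L$. A connected set within $\tau$ of $\tilde K$ lies within $\tau$ of a single $3\tau$-class, and (1) follows. For (3), take $m_n=m(D_xg^n)$ and $M_n=\|D_xg^n\|$.

For (2), given $\eta>0$, use \eqref{subexp} to choose $k$ with $\ecc(Dg^k)\le e^{\eta k}$ on $K$. If $\delta$ is small, $g^k$ multiplies distances in $B(y,\delta)$, $y\in K$, by $J_k(y)$ up to a factor $e^{2\eta k}$. So we may take $M_n=Ce^{2\eta n}J_n(x)$ and $m_n=C^{-1}e^{-2\eta n}J_n(x)$. Since $J_n\ge\mu^n$, we get $M_n/m_n\le C\rho^{-4\eta/\log\mu}$, and $\eta$ is arbitrary.
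\end{proof}

Let $M_1,\dots,M_p$ be disjoint compact connected sets of diameter less than $\delta_0$, each meeting $K$, whose interiors cover $K$. We call them \emph{models}. If $x\in K$ and $g^nx\in M_i$, the branch $S$ of $g^{-n}$ taking $g^nx$ to $x$ is defined on $M_i$, and $S(K\cap M_i)=K\cap S(M_i)$. For fixed $n$, the sets $S(M_i)$ form a finite disjoint family $\M_n$. Their interiors cover $K$, and their diameters are at most $\delta_0\mu^{-n}$.

One cover by small disjoint balls also covers every nearby continuation. Pulling it back and smoothing, we see that \emph{smooth tameness persists under $C^1$-small perturbations}.

Fix $\ell$ so large that each member of $\M_\ell$ lies in a model. Then any two members of $\M=\bigcup_n\M_{n\ell}$ are nested or disjoint. Suppose that $K$ is quasi-similar and the models are small enough. Then every $S$ is affine with $\ecc(DS)\le e_0$. We call $s(M)=\|DS\|$ the \emph{size} of $M=S(M_i)$. The sizes of the successive members of $\M$ containing a point of $K$ decrease from $1$ to $0$, with consecutive ratios at least $L^{-\ell}$.

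\subsection{Porosity}
A closed set $E$ is \emph{upper porous} if there is $c>0$ as follows: for each $y\in E$ there are arbitrarily small $r$ such that $B(y,r)\setminus E$ contains a ball of radius $cr$.

\begin{lemma}\label{porous}
If $g$ is real-analytic near $K$, then $K$ is upper porous.
\end{lemma}

\begin{proof}
Extend $g$ holomorphically. Choose $\delta$ such that $g$ multiplies distances in each complex ball $B_{\mathbb C}(z,\delta)$, $z\in K$, by factors in $[\mu,L]$, after adjusting $\mu$ and $L$ slightly. Fix $s\in(1/\mu,1)$ and $y\in K$. Let $r_n$ be the largest $r$ such that $g^jB_{\mathbb C}(y,r)\subset B_{\mathbb C}(g^jy,\delta)$ for $0\le j\le n$.

Since $0<r_n\le\delta\mu^{-n}$, infinitely many $n$ satisfy $r_{n+1}<sr_n$. For these $n$, the map $\varphi(\zeta)=g^n(y+r_n\zeta)-g^ny$ is holomorphic on the unit ball of $\mathbb C^d$, is real at real points, and satisfies
\[
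\varphi(0)=0,\qquad|\varphi|\le\delta,\qquad\max_{|\zeta|\le s}|\varphi(\zeta)|\ge\delta/L .
\]
By Montel's theorem, the maps with these properties form a compact family. Each is non-constant on the real ball $B(0,1/2)$. As $K$ is totally disconnected, for each $z\in K$ the map $z+\varphi$ sends some closed real ball in $B(0,1/2)$ off $K$. By compactness, its radius $c$ can be chosen independently of $(z,\varphi)$. Taking $z=g^ny$ gives a ball of radius $cr_n$ in $B(y,r_n)\setminus K$.
\end{proof}

\section{Proof of Main Results}\label{proofs}

We first reduce to quasi-similar sets. Bochi and Navas \cite{BN} showed that a cocycle with one exponent can be perturbed to a conformal one. Here the perturbation must be realized by a map, which requires a rate.

\begin{theorem}\label{approx}
If $K$ is average conformal of class $C^{1+\alpha}$, then $g$ is a $C^1$-limit of maps whose continuations are quasi-similar. If $K$ is conformal, they can be chosen conformal.
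\end{theorem}

\begin{proof}
Take $T$ and $\mathcal G$ from Lemma \ref{flag}, and let $\gamma\le\min\{\alpha,1\}$ be a H\"older exponent of $T$. Put $\theta=\gamma/4d$ and, for small $\rho$, put $\tau=\rho^{2\theta}$. By Lemma \ref{class}(2), the $\rho$-classes have diameter at most $\rho^{1-\theta}\le\rho^{1/2}$.

Let $\Lambda$ be the diagonal matrix equal to $\tau^{k-i}I$ on the $i$-th block. For $x$ in a $\rho$-class $Y$, put $T_\rho(x)=\Lambda T(x_Y)$. Conjugation by $\Lambda$ multiplies the blocks above the diagonal by at most $\tau$, and every entry by at most $\tau^{1-d}$. Since $\tau^{1-d}\rho^{\gamma/2}=\tau$, the matrix $T_\rho(gx)A(x)T_\rho(x)^{-1}$ is within $O(\tau)$ of an orthogonal matrix. By the Gram--Schmidt process it equals $O_xR_x$, where $O_x$ is orthogonal and $R_x=I+O(\tau)$ is \emph{lower} triangular. Define
\[
B_x=D_xg\cdot T_\rho(x)^{-1}R_x^{-1}T_\rho(x).
\]
Then $T_\rho(gx)B_xT_\rho(x)^{-1}=J_1(x)O_x$. The entries of $\Lambda^{-1}(R_x^{-1}-I)\Lambda$ are no larger than those of $R_x^{-1}-I$, so $B_x=D_xg+O(\tau)$.

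Now let $X$ run over the $(\rho/L)$-classes. Note that $T_\rho$ is constant on $X$ and on $g(X)$. Put
\[
g_X(y)=g(x_X)+B_{x_X}(y-x_X),\qquad g_1=g+\sum_X\chi_X\,(g_X-g).
\]
On the support of $\chi_X$ we have $\|Dg_X-Dg\|=O(\tau)$ and $|g_X-g|=O(\tau\rho^{1-\theta})=O(\rho^{1+\theta})$. Hence $g_1\to g$ in $C^1$ as $\rho\to0$, and the conjugacy from $K$ to the continuation $K_1$ moves points by $o(\rho)$. So $g_1=g_X$ near the continuation of $X$. Along an orbit, the product of the matrices $B_{x_X}$ is thus a similarity up to left and right multiplication by values of $T_\rho^{\mp1}$. These are finite in number, so $K_1$ is quasi-similar.

If $K$ is conformal, take $T=I$ and $k=1$. Then $B_x=D_xg$.
\end{proof}

From now on diffeomorphisms of $\R^d$ are smooth and compactly supported. We call a diffeomorphism $H$ \emph{flat} if $DH=I$ on a neighborhood of $K$.

\begin{definition}\label{avoid}
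A closed nowhere dense set $E$ is \emph{uniformly avoidable} from $K$ if for each $\delta>0$ there is $N$ with the following property. For every flat $H$, every open and closed subset $Z$ of $K$, and every open set $O\supset Z$ of $\R^d$, there are diffeomorphisms $\psi_1,\dots,\psi_N$ supported in $O$ such that
\[
\|D\psi_k-I\|\le\delta\quad(1\le k\le N),\qquad H\psi_N\cdots\psi_1(Z)\cap E=\emptyset .
\]
\end{definition}

\begin{theorem}\label{realize}
Let $K$ be quasi-similar and let $E$ be uniformly avoidable from $K$. Then there are flat diffeomorphisms $h$ such that $h(K)\cap E=\emptyset$ and $hgh^{-1}$ is arbitrarily $C^1$-close to $g$, with continuation $h(K)$.
\end{theorem}

The proof needs the following lemma. It rests on the standard approximation of Lipschitz functions by locally constant ones on uniformly disconnected sets.

\begin{lemma}\label{flatten}
Let $K$ be quasi-similar. In Definition \ref{avoid} one may require in addition that each $\varphi_k=\psi_k\cdots\psi_1$ be flat.
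\end{lemma}

\begin{proof}
Let $\varphi$ be flat. For small $\rho$, the $\rho$-classes $X$ of $\varphi(K)$ are translates of those of $K$. By Lemma \ref{class}(3) they have diameter at most $C\rho$, with $C$ \emph{independent of $\varphi$}. Given $\psi=\id+u$ with $\|Du\|\le\delta$, put
\[
\tilde\psi=\id+u+\sum_X\chi_X\,(u(x_X)-u).
\]
Then $\|D\tilde\psi-I\|\le C_1\delta$, where $C_1$ depends only on $K$. For $C_1\delta<1$ this is a diffeomorphism, and $\tilde\psi\varphi$ is flat. As $\rho\to0$, the map $\tilde\psi$ tends uniformly to $\psi$, and its support lies within $C\rho$ of that of $\psi$.

Start with the maps given by Definition \ref{avoid} for $\delta/C_1$, where we may assume $\delta<1$. Modify $\psi_1,\dots,\psi_N$ in turn, with $\varphi$ the composition of the maps already modified and $\rho$ small enough at each step. The supports remain in $O$. Disjointness from $E$ persists because $Z$ is compact and $E$ is closed.
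\end{proof}

\begin{proof}[Proof of Theorem \ref{realize}]
Let $U_1\subset\operatorname{int}U$ be an open neighborhood of $K$ on which $g$ is locally affine. All diffeomorphisms below are supported in $U_1$. Such an $h$ preserves $U$ and each component of $U_1$. So the continuation of $K$ for $hgh^{-1}$ is $h(K)$, and
\[
\Delta(h):=\sup_{x\in U}\big\|D_{gx}h\,D_xg\,(D_xh)^{-1}-D_xg\big\|=\sup_U\|D(hgh^{-1})-Dg\| .
\]
If $H$ is flat and $h$ is supported close enough to $K$, then
\begin{equation}\label{max}
\Delta(Hh)\le\max\{\Delta(H),\Delta(h)\}.
\end{equation}
Indeed, if neither $x$ nor $gx$ is in the support of $h$, then $D(Hh)=DH$ at both points. Otherwise $x$, $gx$, $hx$ and $hgx$ all lie in the neighborhood where $DH=I$, so $D(Hh)=Dh$ at both points.

Fix $\varepsilon>0$, and choose $\delta\le1/2$ with $2Le_0^2\delta\le\varepsilon$. Let $N$ be given by Lemma \ref{flatten}. We construct $h$ with $\Delta(h)\le\varepsilon$ and with $\|h-\id\|_\infty$ as small as we wish.

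\smallskip\noindent\textbf{Step 1.} Consider the graph with vertex set $K$ and edges $\{x,gx\}$. It has bounded degree, and its cycles are the periodic orbits. Let $\mathcal T(x)$ be the ball of radius $N$ about $x$ in this graph, and let $P$ be the set of $x$ for which $\mathcal T(x)$ contains a periodic orbit. The periods which occur are bounded, so $P$ is finite.

As $E$ is nowhere dense, there are arbitrarily small vectors $v$ with $(P+v)\cap E=\emptyset$. Let $H_0=\id+\chi v$, where $\chi$ is a fixed bump function equal to $1$ near $K$. For small $v$, the map $H_0$ is a flat diffeomorphism with $\Delta(H_0)\le\varepsilon$. Choose an open and closed set $Z_0\subset K$ containing $P$ with $H_0(Z_0)\cap E=\emptyset$.

\smallskip\noindent\textbf{Step 2.} Let $x\notin P$. Then $\mathcal T=\mathcal T(x)$ is a tree. Write $|y|$ for the graph distance from $x$ to $y$. On a small ball $W$ about $x$ there are affine maps $S_y$, $y\in\mathcal T$, such that
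\[
S_x=\id,\qquad S_y(x)=y,\qquad gS_y=S_{gy}\quad\text{whenever }y,gy\in\mathcal T .
\]
Each $S_y$ is an iterate of $g$ followed by an inverse branch of an iterate, so $\ecc(DS_y)\le e_0^2$. Take $W$ so small that the sets $S_yW$ are disjoint, lie in $U_1$, and satisfy $S_y(K\cap W)=K\cap S_yW$. We also require
\begin{equation}\label{preimage}
U\cap g^{-1}(S_yW)=\bigcup_{z\in K,\ gz=y}S_zW\qquad\text{when }|y|<N.
\end{equation}
By compactness, $K\setminus Z_0$ is covered by open and closed sets $Z_1,\dots,Z_n\subset K$, each contained in one such ball $W$.

\smallskip\noindent\textbf{Step 3.} Suppose that $H_{i-1}$ is flat, that $\Delta(H_{i-1})\le\varepsilon$, and that $H_{i-1}$ maps $Z_0\cup\dots\cup Z_{i-1}$ off $E$. Let $W$ and $\mathcal T$ correspond to $Z_i$. Apply Lemma \ref{flatten} to $H_{i-1}$, to $Z_i$, and to a thin neighborhood $O\subset W$ of $Z_i$. With $\varphi_0=\id$, define
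\[
h_i=S_y\,\varphi_{N-|y|}\,S_y^{-1}\quad\text{on }S_yW\quad(y\in\mathcal T),\qquad h_i=\id\quad\text{elsewhere}.
\]
This is a flat diffeomorphism, and $H_{i-1}h_i(Z_i)\cap E=\emptyset$.

If $y,gy\in\mathcal T$, then $|gy|=|y|\pm1$. Hence on $S_yW$ we have
\[
h_igh_i^{-1}=g\,S_y\,\big(\varphi_{N-|gy|}\,\varphi_{N-|y|}^{-1}\big)\,S_y^{-1}=g\,S_y\,\psi_k^{\pm1}\,S_y^{-1}
\]
for some $k$. By \eqref{preimage}, $h_igh_i^{-1}=g$ on the rest of $U$. Therefore $\Delta(h_i)\le2Le_0^2\delta\le\varepsilon$.

If $O$ is thin enough, its components are as small as we wish. Then $h_i$ is supported arbitrarily near $K$ and is arbitrarily $C^0$-close to the identity. So $H_i=H_{i-1}h_i$ is flat and maps $Z_0\cup\dots\cup Z_i$ off $E$. By \eqref{max}, $\Delta(H_i)\le\varepsilon$. The map $h=H_n$ has the required properties.
\end{proof}

The next two lemmas provide uniformly avoidable sets.

\begin{lemma}\label{tame}
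If $K$ is quasi-similar and smoothly tame, then every upper porous closed set $E$ is uniformly avoidable from $K$.
\end{lemma}

\begin{proof}
Take smooth balls as the models $M_i$ of Section \ref{chains}. Choose $\kappa>0$ such that $N_{2\kappa}(K\cap M_i)\subset M_i$ for all $i$. Let $c$ be the porosity constant, and put $c'=c\kappa L^{-\ell}/e_0$.

Fix a finite family of open balls in each $M_i$ such that every ball of radius $c'$ in $N_\kappa(K\cap M_i)$ contains one of them. For each ball of the family, choose a smooth isotopy, supported in $\operatorname{int}M_i$, which starts at the identity and carries $K\cap M_i$ into that ball. There are finitely many isotopies. So, given $\delta$, there is $N$ such that each final map is a composition of $N$ diffeomorphisms $\psi$ supported in $\operatorname{int}M_i$ with $\|D\psi-I\|\le\delta/e_0$.

Let $H,Z,O$ be given, and put $E'=H^{-1}(E)$. Let $x\in Z\cap E'$. Since $H$ is a translation near $x$, there are arbitrarily small $r$ such that $B(x,r)\setminus E'$ contains a ball $B$ of radius $cr$. Choose $M=S(M_i)\in\M$ containing $x$ with
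\[
\kappa L^{-\ell}s(M)/e_0<r\le\kappa s(M)/e_0 .
\]
For small $r$ we have $M\subset O$. The set $S^{-1}(B)$ lies in $N_\kappa(K\cap M_i)$ and contains a ball of radius $c'$. Conjugating one of our compositions by $S$, we move $K\cap M$ into $B$ in $N$ steps. Each step is supported in $M$ and has derivative within $\delta$ of $I$.

For $x\in Z\setminus E'$, choose $M\subset O\setminus E'$ containing $x$, and use the identity. Finitely many of the chosen sets $M$ cover $Z$, and the maximal ones among them are disjoint. Performing their $N$ steps simultaneously moves $Z$ off $E'$.
\end{proof}

\begin{lemma}\label{three}
If $K,K'\subset\R^3$ are quasi-similar, then $K'$ is uniformly avoidable from $K$.
\end{lemma}

\begin{proof}
By Theorem \ref{top}(3), we may take handlebodies as models for both sets. Each model has a \emph{spine}, a finite graph with smooth edges. An isotopy supported in the interior of the model squeezes any compact subset of the interior into any given neighborhood of the spine. The maps $S$ carry spines and squeezes to all members of the nested families $\M$ and $\M'$.

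For small $r$, let $\M(r)$ and $\M'(r)$ consist of the maximal members of size at most $r$. These are disjoint covers of $K$ and of $K'$ by members of size comparable to $r$.

Let $H,Z,O$ be given, and shrink $O$ so that $DH=I$ on $O$. Let $\mathcal N$ consist of the sets $H(M)$, where $M\in\M(r)$ meets $Z$. For small $r$ these are translates of the sets $M$. They lie in $H(O)$, and so do all members of $\M'(r)$ which meet them. In what follows, the constants $C,\kappa,\eta$ do not depend on $r,H,Z,O$.

Each member of $\mathcal N$ or $\M'(r)$ has diameter at most $Cr$ and contains the $\kappa r$-neighborhood of its spine, whose length is at most $Cr$. Comparing volumes, each $M\in\mathcal N$ meets at most $C$ members of $\M'(r)$. Let $\Gamma$ be the spine of $M$, and let $\Gamma'$ be the union of the spines of those members. Both graphs are covered by $C/\eta$ balls of radius $\eta r$. Hence
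\[
\operatorname{vol}\{v\in\R^3:\dist(\Gamma+v,\Gamma')\le2\eta r\}\le C\eta r^3 .
\]
Fix $\eta<\kappa/4$ so small that some $v$ with $|v|\le\kappa r/4$ lies outside this set.

Define an isotopy $a_t$ in each $M\in\mathcal N$ as follows. First squeeze $H(K)\cap M$ into $N_{\eta r}(\Gamma)$. Then follow for time one the field $\chi v$, where $\chi=1$ on $N_{\kappa r/2}(\Gamma)$, $\chi$ is supported in $N_{\kappa r}(\Gamma)$, and $\|D\chi\|\le C/r$. Define a second isotopy $b_t$ as follows. In each $M'\in\M'(r)$ which meets a member of $\mathcal N$, squeeze $K'\cap M'$ into the $\eta r$-neighborhood of the spine of $M'$.

A point of $a_1(HZ)\cap b_1(K')$ would lie in some $M\in\mathcal N$ and in some $M'$ meeting $M$. It would then be within $\eta r$ of both $\Gamma+v$ and $\Gamma'$, which is impossible. Thus $b_1^{-1}a_1(HZ)\cap K'=\emptyset$.

Both isotopies are supported in $H(O)$ and are generated by vector fields with Lipschitz constant at most $C$. So $b_1^{-1}a_1$ is a composition of $N=N(\delta)$ diffeomorphisms supported in $H(O)$ with derivative within $\delta$ of $I$. Conjugating them by $H$ completes the proof.
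\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
\textbf{Step 1.} By Theorem \ref{approx}, we may assume that $K$ is quasi-similar. In case (i) it is still smoothly tame, by Section \ref{chains}.

\smallskip\noindent\textbf{Step 2.} If $K'$ is average conformal of class $C^{1+\alpha}$, make it quasi-similar as well. Otherwise approximate $g'$ in $C^1$ by a polynomial map. In both situations the new $g'$ is real-analytic near the new $K'$, so $K'$ is upper porous by Lemma \ref{porous}. Thus $K'$ is uniformly avoidable from $K$, by Lemma \ref{tame} in case (i) and by Lemma \ref{three} in case (ii).

\smallskip\noindent\textbf{Step 3.} Theorem \ref{realize} gives an arbitrarily small perturbation $hgh^{-1}$ whose continuation $h(K)$ misses $K'$. Theorem \ref{approx} preserves conformality, and so does conjugation by the flat map $h$. This proves the last assertion.
\end{proof}

\begin{remark}
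Disjointness is an open condition, and Theorem \ref{A} applies to $K$ and $K'+t$ for every rational vector $t$. By Baire's theorem, $K-K'$ has empty interior for a generic pair in the $C^1$-closure of the planar conformal pairs of class $C^{1+\alpha}$.
\end{remark}

We turn to Theorem \ref{B}. A loop in an open set is \emph{essential} if it is not null-homotopic there. Let $\mathbb D$ be the closed unit disc in $\R^2$.

\begin{lemma}\label{loop}
Let $W\subset\R^d$ be open, let $Y\subset\R^d$ be compact, and let $\Phi:\mathbb D\to W$ be continuous. Suppose that $\Phi|_{\partial\mathbb D}$ is essential in $W\setminus Y$ and stays at distance at least $\tau>0$ from $Y$. Then there is a Jordan curve $J\subset\mathbb D$ such that $\Phi|_J$ is essential in $W\setminus Y$ and $\tau/2\le\dist(\Phi(z),Y)\le\tau$ for all $z\in J$.
\end{lemma}

\begin{proof}
Take a smooth function within $\tau/10$ of $\dist(\Phi(\cdot),Y)$ on $\mathbb D$, and a regular value in $(0.7\tau,0.8\tau)$. The level set consists of finitely many disjoint Jordan curves in the interior of $\mathbb D$. Outside the discs bounded by the outermost curves, $\Phi$ misses $Y$. If $\Phi$ were inessential on each of these curves, we could redefine it on the discs and contract $\Phi|_{\partial\mathbb D}$ in $W\setminus Y$.
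\end{proof}

\begin{lemma}\label{semi}
Let $K$ be a regular Cantor set and $\eta>0$. If $\tilde g$ is close enough to $g$, there is a continuous map $\Theta:\R^d\to\R^d$ with $\|\Theta-\id\|_\infty\le\eta$ and $\Theta^{-1}(K)\subset\tilde K$.
\end{lemma}

\begin{proof}
We may assume that $\eta<\delta_0/4$. Let $\chi:\R^d\to[0,1]$ be continuous, supported in $\operatorname{int}U$, and equal to $1$ on $N_{2\eta}(K)$. Suppose that $\|\tilde g-g\|_\infty\le(1-\mu^{-1})\eta$. The operator which sends $\Theta$ to the map
\[
y\longmapsto y+\chi(y)\big(f_y(\Theta(\tilde gy))-y\big)
\]
is a contraction of the space of continuous maps within $\eta$ of the identity. Let $\Theta$ be its fixed point. If $\Theta(y)\in K$, then $\chi(y)=1$, and so $\Theta(\tilde gy)=g\Theta(y)\in K$. By induction the $\tilde g$-orbit of $y$ stays in $U$, that is, $y\in\tilde K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
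\textbf{Step 1.} We find an essential loop on an embedded disc.

Take a smooth map $\Phi:\mathbb D\to V$ whose boundary loop is essential in $V\setminus K$. Since $d\ge3$, by transversality we may assume that $\Phi$ is an immersion outside a finite set. After a small translation, the image of this finite set misses $K$.

Apply Lemma \ref{loop} with $\tau\to0$. A subsequence of the curves $J$ converges to a continuum which $\Phi$ maps into $K$, and hence to one point. As $\Phi$ is locally injective along this continuum, the continuum is a single interior point $z_0$ of $\mathbb D$.

Write points of $\R^d$ as $(u,v)\in\R^2\times\R^{d-2}$, and put $\pi(u,v)=u$. Let $Q_0=\{|u|\le1,\ |v|\le1\}$. Choose a smooth embedding $\Psi$ of a neighborhood of $Q_0$ into $V$ with $\Psi(u,0)=\Phi(z_0+cu)$, where $c>0$ is small. Let $\sigma$ be a bi-Lipschitz constant of $\Psi$. We obtain a loop $\Gamma_0$ in the disc $D=\{|u|\le1/2\}$ such that $\gamma_0=\Psi(\Gamma_0,0)$ is essential in $V\setminus K$.

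Let $V'$ be an open ball with $\Psi(Q_0)\subset V'$ and $\overline{V'}\subset V$. Then \emph{$\gamma_0$ is essential in $V'\setminus\tilde K$ for all $\tilde g$ near $g$.} Indeed, take $\Theta$ from Lemma \ref{semi} with $\eta$ small. It would send a null-homotopy in $V'\setminus\tilde K$ to a null-homotopy of $\Theta\gamma_0$ in $V\setminus K$, and $\Theta\gamma_0$ is homotopic to $\gamma_0$ there.

\smallskip\noindent\textbf{Step 2.} We construct $K'$. Let $C,\beta$ be given by Lemma \ref{class}(1). Choose, in this order:
\begin{itemize}
\item $0<a\le1/8$ with $a\sigma^2<1$, and an $a/8$-dense subset $\{p_1,\dots,p_m\}$ of $D$;
\item $0<b\le\min\{a/4,1/(8m)\}$ with $(2b)^\beta\le a/2$;
\item a small $\tau_0>0$ with $\tau_0\le\dist(\gamma_0,K)/2$ and $\sigma C\tau_0^\beta\le a/8$;
\item $\nu=\tau_0/(8\sigma)$, which we may assume to be at most $1/4$.
\end{itemize}
Fix a unit vector $e\in\R^{d-2}$, and put
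\[
f_i(u,v)=(au+p_i,\ bv+i\nu e/m),\qquad Q=\{|u|\le1,\ |v|\le2\nu\}.
\]
The sets $f_i(Q)$ are disjoint and lie in the interior of $Q$. Let $K'$ be the image under $\Psi$ of the attractor of $f_1,\dots,f_m$. It is a regular Cantor set of class $C^\infty$, with $g'=\Psi f_i^{-1}\Psi^{-1}$ near $\Psi f_i(Q)$.

A $C^1$-small perturbation of $g'$ has inverse branches $\Psi\tilde f_i\Psi^{-1}$. Using a cut-off outside $Q$, we may assume that $\tilde f_i$ is defined on $\R^d$, with $\|\tilde f_i-f_i\|_{C^1}\le\varepsilon$ and $\tilde f_i(Q)\subset Q$. Here $\varepsilon$ is small compared with all the constants above. For a word $w=w_1\cdots w_n$ put $F_w=\tilde f_{w_1}\cdots\tilde f_{w_n}$ and $G_w(u)=\pi F_w(u,0)$.

Let $(\Delta u,\Delta v)$ be the difference of two points, and let $(\Delta u',\Delta v')$ be the difference of their images under $\tilde f_i$. Call a difference \emph{horizontal} if $|\Delta u|\ge(a/8)|\Delta v|$. Since $b\le a/4$ and $\varepsilon$ is small, a horizontal difference has a horizontal image with $|\Delta u'|\ge(a/2)|\Delta u|$. A non-horizontal difference satisfies $|\Delta v'|\le2b|\Delta v|$. The first property gives
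\begin{equation}\label{hor}
|G_w(u)-G_w(u')|\ge(a/2)^n|u-u'|,
\end{equation}
so $G_w$ is a homeomorphism of $\R^2$.

If $z\ne z'$ and $\pi F_wz=\pi F_wz'$, then neither $z-z'=(\Delta u,\Delta v)$ nor any intermediate difference is horizontal. Hence, whenever $\pi F_wz=\pi F_wz'$,
\begin{equation}\label{ver}
|\Delta u|\le(a/8)|\Delta v|,\qquad|F_wz-F_wz'|\le(2b)^n|\Delta v| .
\end{equation}

\smallskip\noindent\textbf{Step 3.} Fix $\tilde g$ near $g$, and put $\tau_n=\tau_0(2b)^n$. We claim that for each $n$ there are a word $w$ of length $n$ and a loop $\Gamma_n$ in $D$ such that $\gamma_n=\Psi F_w(\Gamma_n,0)$ is essential in $V'\setminus\tilde K$ and $\dist(\gamma_n,\tilde K)\ge\tau_n$. For $n=0$ this follows from Step 1 and the choice of $\tau_0$.

Assume the claim for $n$. Contract $\Gamma_n$ in $D$, and apply Lemma \ref{loop} to the image of this homotopy under $\Psi F_w(\cdot,0)$. We get a loop $\Gamma'$ in $D$ such that $\gamma'=\Psi F_w(\Gamma',0)$ is essential in $V'\setminus\tilde K$. Every point of $\gamma'$ is at distance between $\tau_n/2$ and $\tau_n$ from $\tilde K$. By Lemma \ref{class}(1) and \eqref{hor},
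\[
\diam\Gamma'\le\sigma C\tau_n^\beta(2/a)^n\le\sigma C\tau_0^\beta\le a/8 .
\]
So $\Gamma'$ lies within $a/4$ of some $p_i$. Define $\Gamma_{n+1}=G_{wi}^{-1}G_w(\Gamma')$.

Let $u$ be a point of $\Gamma'$, and let $u'$ be the corresponding point of $\Gamma_{n+1}$. The points $z=(u,0)$ and $z'=\tilde f_i(u',0)$ satisfy $\pi F_wz=\pi F_wz'$, and $|\Delta v|\le\nu+\varepsilon\le2\nu$. The first inequality in \eqref{ver} gives
\[
|u-au'-p_i|\le a\nu/4+\varepsilon\le a/4 .
\]
Hence $u'\in D$.

By the second inequality in \eqref{ver}, the segment from $F_wz$ to $F_wz'$ has an image under $\Psi$ of length at most $2\sigma\nu(2b)^n=\tau_n/4$. This segment lies in $Q$. Such segments give a homotopy in $V'$ from $\gamma'$ to $\gamma_{n+1}=\Psi F_{wi}(\Gamma_{n+1},0)$ which stays at distance at least $\tau_n/4\ge\tau_{n+1}$ from $\tilde K$. This proves the claim.

At stage $n$, the set $\Psi F_w(Q)$ contains $\gamma'$, so it comes within $\tau_n$ of $\tilde K$. It also meets $\tilde K'$, and its diameter tends to zero as $n\to\infty$. Therefore $\tilde K\cap\tilde K'\neq\emptyset$.
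\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
If $K$ is tame, combine Theorem \ref{top}(1) with Theorem \ref{A}(i). If $K$ is wild, combine Theorem \ref{top}(2) with Theorem \ref{B}.
\end{proof}

\begin{remark}\label{open}
Three cases are not settled here.
\begin{enumerate}
\item For $d\ge4$, we do not know whether two conformal Cantor sets, neither of them smoothly tame, can have a $C^1$-stable intersection. The general position argument of Lemma \ref{three} has no analogue there: Krushkal \cite{Kr} constructed Cantor sets in $\R^d$, $d\geq4$, which no small isotopy moves off themselves. We do not know whether such a set can be conformal.
\item In $\R^4$, a regular Cantor set might satisfy neither the smooth tameness assumption of Theorem \ref{A}(i) nor the hypothesis of Theorem \ref{B}.
\item The H\"older continuity of $Dg$ is used in Theorem \ref{approx}, so Theorem \ref{A} does not cover average conformal sets which are only of class $C^1$.
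\end{enumerate}
\end{remark}

\end{document}
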